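\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\NS}{NS}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A quintic surface with Picard number $39+4+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short elementary proof that Sch\"utt's quintic surface has
maximum Picard number $45$. An automorphism of order $15$ fixes $39$ independent
divisor classes; since it moves a line and a twisted cubic, there are six more.
The argument also provides a rational basis of the N\'eron--Severi group.
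\end{abstract}

\section{Introduction}

The Picard number of a smooth complex projective surface $X$ is subject to
Lefschetz' inequality
\begin{equation}\label{eq:Lef}
\rho(X)\leq h^{1,1}(X).
\end{equation}
In the case of equality one speaks of \emph{maximum Picard number}. For a smooth
quintic in $\PP^3$, or the minimal resolution of a quintic with rational double
points, the right-hand side is $45$. Shioda asked whether a quintic can reach
this value \cite{Sh81}, and Sch\"utt found the following example.

\begin{Theorem}[{Sch\"utt \cite[Theorem 1]{S11}}]\label{thm}
Let $Y\subset\PP^3$ be the zero locus of
\[
F=yzw^3+xyz^3+wxy^3+zwx^3 .
\]
The singular points of $Y$ are precisely the four coordinate points, and each has
type $A_9$. The minimal resolution $X$ of $Y$ satisfies $\rho(X)=h^{1,1}(X)=45$.
\end{Theorem}

Our proof takes place inside the N\'eron--Severi group $\NS(X)$. Two skew lines
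join the singular points in pairs, so $X$ contains two disjoint chains of $19$
rational curves. With the hyperplane class, these give $39$ independent classes
fixed by an automorphism of order $15$. One line and one twisted cubic show that
the cyclic group it generates acts faithfully on $\NS(X)\otimes\Q$. In a faithful
rational representation of this group, the invariants have codimension at least
$4+2$. Thus
\[
\rho(X)\geq 39+4+2=45.
\]
We need no Fermat cover, no two-forms or transcendental cycles, and no Gram
determinant.

Section \ref{s:over} discusses earlier work. The singularities are treated in
Section \ref{s:sing} and the Picard number in Section \ref{s:aut}. As a
by-product, Section \ref{s:gen} reads off a basis of $\NS(X)\otimes\Q$.

\section{Picard numbers of quintic surfaces}\label{s:over}

Imposing many rational double points in order to reach the bound \eqref{eq:Lef}
is a method used by Persson for double covers \cite{P}; see \cite{B} for a survey.
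Resolved quintics are now known to attain every Picard number from $1$ to $45$
\cite{S15}. This supersedes the list of smaller Picard numbers in \cite{S11}, which
we do not revisit. For smooth quintics, the largest value that we know of is $43$,
due to Yu and Zhu \cite{YZ}.

Theorem \ref{thm} has three proofs in \cite{S11}. The first applies Shioda's
algorithm \cite{Sh86} to the cohomology of the Fermat surface of degree $15$;
Heijne's classification \cite{H} recovers the result in the same way. The second
evaluates the determinant of a $45\times45$ intersection matrix.

The third is the simplest earlier proof known to us, and the closest to ours. It
starts from $\rho(X)\geq38$, obtained from the exceptional curves and two lines.
It then writes down $H^{2,0}(X)$ by residues and computes the eigenvalues of an
automorphism of order $15$ on it. By Lefschetz' theorem on $(1,1)$-classes, the
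transcendental cycles form the smallest rational Hodge substructure containing
$H^{2,0}(X)$, so their dimension is divisible by $8$. This yields seven further
algebraic classes without exhibiting them. We keep the initial count of curves,
sharpened by one, and replace the whole transcendental part by the observation that
two curves are moved. In particular, the theorem on $(1,1)$-classes is not used.

The automorphism and all curves used below already appear in \cite{S11}; our
contribution is the argument that combines them. Constraining Picard numbers
through the degrees of cyclotomic fields is an idea of Shioda \cite{Sh81}, who
applied it to transcendental cycles. Further uses of automorphisms in computing
Picard numbers of quintics can be found in \cite{RS} and \cite{S15}.

We end this section with the standard facts that we need
(cf.~\cite[Chapters II and III]{BHPV}). Let $\pi:X\to Y$ be the minimal resolution
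of a quintic with only rational double points, and let $H$ be the pull-back of the
hyperplane class. Automorphisms of $Y$ lift uniquely to $X$, and
\[
K_X=\pi^*K_Y=H,\qquad H^i(X,\OO_X)=H^i(Y,\OO_Y).
\]
Hence $K_X^2=5$, $q(X)=0$ and $p_g(X)=4$. Noether's formula gives $e(X)=55$, so
$h^{1,1}(X)=55-2-8=45$. By adjunction, a smooth rational curve $R\subset X$ has
\begin{equation}\label{eq:neg}
R^2=-2-H.R\leq-2 .
\end{equation}

\section{Singularities}\label{s:sing}

The first assertion of Theorem \ref{thm} is needed in any proof and is left to the
reader in \cite{S11}. We verify it here, keeping track of the skew lines
\[
L=\{x=z=0\},\qquad M=\{y=w=0\}
\]
on $Y$. The cyclic permutation of $x,y,z,w$ preserves $F$, interchanges $L$ and $M$,
and is transitive on the coordinate points.

Write $F=a+b+c+d$, with the monomials ordered as in Theorem \ref{thm}. As in
\cite[\S3]{H}, we first show that they all vanish at a singular point. Indeed, the
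equations $wF_w=zF_z=yF_y=xF_x=0$ read
\[
3a+c+d=3b+d+a=3c+a+b=3d+b+c=0,
\]
so $m=\max(|a|,|b|,|c|,|d|)$ satisfies $3m\leq2m$. Thus some coordinate vanishes,
and by symmetry we may assume $x=0$. Then
\[
F_x=yz^3+wy^3,\qquad F_y=zw^3,\qquad F_z=yw^3 .
\]
These vanish only if $y=z=0$ or $w=yz=0$, that is, at a coordinate point.

By symmetry it remains to study $[0,0,0,1]$. In the chart $w=1$, put
\[
\varepsilon=1+xz^2,\qquad u=\varepsilon y+x^3,\qquad
v=\varepsilon^3z+x(u^2-3ux^3+3x^6).
\]
The functions $x,u,v$ have linear parts $x,y,z$, so they are local coordinates.
From $F=zu+xy^3$ we obtain
\[
\varepsilon^3F=\varepsilon^3zu+x(u-x^3)^3=uv-x^{10}.
\]
This is the normal form of an $A_9$ singularity, and $L$ is the $u$-axis
$\{x=v=0\}$. The exceptional divisor is a chain of nine smooth rational curves,
which the strict transform of the $u$-axis meets transversally in one point of an
end component. (In the first chart $(x,u,v)=(st,\,s,\,s^9t^{10})$ of the usual
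resolution, the end component is $s=0$ and the strict transform is $t=0$.)

Each of $L$ and $M$ passes through two of the singular points, and so links two
exceptional chains end to end. We have shown:

\begin{Lemma}\label{lem}
The surface $Y$ has an $A_9$ singularity at each coordinate point and is smooth
elsewhere. The preimages of $L$ and $M$ in $X$ are two disjoint chains of
$9+1+9=19$ smooth rational curves.
\end{Lemma}

\section{An automorphism of order 15}\label{s:aut}

Fix a primitive $15$th root of unity $\zeta$. The substitution
\[
g:[x,y,z,w]\mapsto[\zeta x,\zeta^3y,\zeta^7z,w]
\]
multiplies each monomial of $F$ by $\zeta^{10}$. Hence $g$ acts on $X$ and on
$V=\NS(X)\otimes\Q$, with $g^{15}=1$. We count its eigenvalues on $V$.

\emph{The eigenvalue $1$ occurs at least $39$ times.}
The automorphism $g$ preserves $L$ and $M$, hence both chains of Lemma \ref{lem}.
Having odd order, it cannot reverse a chain, so it preserves each of the $38$
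curves. Their intersection matrix is negative definite, since by \eqref{eq:neg}
each chain $R_1,\dots,R_{19}$ satisfies
\[
\Bigl(\sum_{i=1}^{19} n_iR_i\Bigr)^2\leq
-n_1^2-\sum_{i=1}^{18}(n_i-n_{i+1})^2-n_{19}^2 .
\]
As $H^2>0$, these curves and $H$ give $39$ independent classes fixed by $g$.

\emph{Neither $g^3$ nor $g^5$ is the identity on $V$.}
The monomials of $F$ cancel in pairs along the line and the twisted cubic
\[
\ell:\ t\mapsto[1,t,-1,-t],\qquad C:\ t\mapsto[1,t,-t^3,-t^2]\qquad(t\in\PP^1),
\]
so both curves lie on $Y$. We use the same letters for their strict transforms.
Since
\[
\frac yw=-\zeta^{3k}\ \text{ on } g^k\ell,\qquad
\frac{xz}{yw}=\zeta^{5k}\ \text{ on } g^kC,
\]
we have $g^3\ell\neq\ell$ and $g^5C\neq C$. Distinct smooth rational curves $R,R'$
on $X$ have distinct classes in $V$, because $R.R'\geq0>R^2$ by \eqref{eq:neg}.
The claim follows.

Now $g$ is diagonalisable over $\C$. As $g^3\neq1$ on $V$, it has an eigenvalue of
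order $5$ or $15$; as $g^5\neq1$, it has one of order $3$ or $15$. Its
characteristic polynomial is rational, and therefore divisible by $\Phi_5\Phi_3$ or
by $\Phi_{15}$, where $\Phi_n$ is the $n$th cyclotomic polynomial. These factors
have degrees $6$ and $8$, so
\[
\rho(X)\geq39+6=45=h^{1,1}(X).
\]
Equality holds by \eqref{eq:Lef}. Together with Lemma \ref{lem}, this proves
Theorem \ref{thm}. \qed

\section{A rational basis of the N\'eron--Severi group}\label{s:gen}

Since $\dim V=45$, the characteristic polynomial of $g$ can only be
$\Phi_1^{39}\Phi_3\Phi_5$. Thus $V=V_1\oplus V_3\oplus V_5$ with
$V_n=\ker\Phi_n(g)$. For $n=3,5$, the space $V_n$ has dimension one over the $n$th
cyclotomic field, so the images of any non-zero vector under $g,\dots,g^{n-1}$ form
a $\Q$-basis of it.

The map $g^5$ preserves $\ell$, acting by $t\mapsto\zeta^{10}t$, and $g^3$ preserves
$C$, acting by $t\mapsto\zeta^6t$. Hence the class of $\ell$ lies in
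$V_1\oplus V_5$ and that of $C$ in $V_1\oplus V_3$. By Section \ref{s:aut}, neither
lies in $V_1$. We conclude:

\begin{Proposition}\label{prop}
A basis of $\NS(X)\otimes\Q$ is given by $H$, the $38$ curves of Lemma \ref{lem},
the lines $g\ell,\dots,g^4\ell$ and the twisted cubics $gC,\,g^2C$.
\end{Proposition}

\begin{Remark}
The absolute Galois group of $\Q$ preserves $L$, $M$ and each singular point, so it
fixes the first $39$ of these classes. As $\ell$ and $C$ are defined over $\Q$, it
permutes the four lines like the primitive fifth roots of unity and the two cubics
like the primitive cube roots of unity. This recovers the Galois module behind the
algebraic part of the zeta function of $X$, which in \cite{S11} was obtained from
the $45\times45$ determinant.
\end{Remark}

\end{document}
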